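\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremx}{Theorem}
\newtheorem{definitionx}[theoremx]{Definition}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dR}{\dim_{\mathrm{Rok}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
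\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Bc}{B_\omega^{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Classification of locally compact group actions]{Rokhlin dimension and the classification of locally compact group actions on monotracial C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a second countable amenable locally compact group with a cocompact lattice $\Gamma$. We classify, up to cocycle conjugacy, the actions of $G$ on unital classifiable C*-algebras with a unique trace that have finite Rokhlin dimension relative to $\Gamma$ and are strongly outer on $\Gamma$. The towers need not commute. The invariant consists of the $KK^G$-class, the class of the unit, and the trace on $K_0$ of the crossed product by $\Gamma$. For $\R^k$, and for all simply connected solvable Lie groups with a lattice, it reduces to ordinary $K$-theory with a real-valued pairing. In particular, $\R^k$ has exactly one such action on the Jiang--Su algebra and on each UHF algebra.
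\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about C*-dynamical systems is to decide from $K$-theoretic data when two sufficiently free actions on classifiable C*-algebras are cocycle conjugate. For purely infinite algebras this is achieved by the dynamical Kirchberg--Phillips theorem of Gabe and Szab\'o \cite{GS24}, which covers second countable locally compact groups. For unital stably finite algebras, a classification of strongly outer amenable actions of \emph{countable} groups with the Haagerup property has recently been given in \cite{Cla26}. The stably finite problem remains for groups such as $\R^k$, which are neither discrete nor compact.

Two earlier methods apply to such groups, both due to Szab\'o. The first treats flows with Kishimoto's Rokhlin property \cite{Kis96}, and reduces cocycle conjugacy to approximate unitary equivalence \cite{Sza21a}. It concerns $G=\R$ only. It also misses the Jiang--Su algebra $\cZ$ and the UHF algebras, which have no Rokhlin flows. The second method shows that finite Rokhlin dimension \emph{with commuting towers} implies the absorption of model actions \cite{Sza19a}. It gives a uniqueness theorem for $\R^k$-actions on strongly self-absorbing Kirchberg algebras. We know of no earlier classification on simple unital stably finite algebras for $\R^k$ with $k\geq2$, or for a non-abelian simply connected solvable group.

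In this paper we solve the problem for algebras with a unique trace and for all amenable groups with a cocompact lattice. Let $\fM$ be the class of unital, simple, separable, nuclear, $\cZ$-stable C*-algebras with a unique tracial state $\tau$. Let $G$ be a second countable amenable locally compact group, and let $\Gamma\leq G$ be discrete and cocompact. Our freeness condition is phrased in terms of relative Rokhlin dimension, which appears in \cite{HSWW17,Sza19a} and was developed for residually compact groups by Cao, Fang and Wu \cite{CFW26}.

\begin{definitionx}
Let $\alpha$ be an action of $G$ on $A\in\fM$. One writes $\dR(\alpha,\Gamma)\leq d$ if there are equivariant c.p.c.\ order zero maps $\varphi_0,\ldots,\varphi_d\colon C(G/\Gamma)\to A_\infty\cap A'$ with $\sum_l\varphi_l(1)=1$. We call $\alpha$ \emph{$\Gamma$-free} if $\dR(\alpha,\Gamma)<\infty$ and $\alpha_\gamma$ is outer on $\pi_\tau(A)''$ for all $\gamma\in\Gamma\setminus\{1\}$.
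\end{definitionx}

An action with finite Rokhlin dimension along a regular residually compact approximation, in the sense of \cite{CFW26}, is $\Gamma$-free for some $\Gamma$ (Proposition~\ref{prop:regular}). Every pair $(G,\Gamma)$ admits $\Gamma$-free actions (Example~\ref{ex:general}). Our main result is the following.

\begin{theoremx}[see Theorem~\ref{thm:main}]\label{B}
Let $A,B\in\fM$ satisfy the UCT, and let $\alpha,\beta$ be $\Gamma$-free actions of $G$ on them. Then $\alpha$ and $\beta$ are cocycle conjugate if and only if there is an invertible $\kappa\in KK^G(A,B)$ with $\kappa_*[1_A]=[1_B]$ in $K_0(B)$ and
\[\tau_*\circ K_0(\kappa\rtimes\Gamma)=\tau_*\colon K_0(A\rtimes\Gamma)\to\R.\]
\end{theoremx}

For $G=\Gamma$, the $\Gamma$-free actions are the strongly outer ones, which are classified in \cite{Cla26} without a restriction on traces. The content of Theorem~\ref{B} lies in non-discrete groups. For $\R^k$, the Heisenberg group and their relatives, the invariant can be written without $KK^G$.

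\begin{theoremx}[see Theorem~\ref{thm:solvable} and Example~\ref{ex:Z}]
If $G$ is a simply connected solvable Lie group, the actions in Theorem~\ref{B} are classified by $(K_*(A),[1_A],\rho_\alpha)$, where $\rho_\alpha$ is a real-valued pairing between $K^*(G/\Gamma)$ and $K_*(A)$. Up to cocycle conjugacy, $\R^k$ has exactly one $\Z^k$-free action on $\cZ$ and on each UHF algebra.
\end{theoremx}

When the $KK^G$-equivalence comes from a map, the UCT is not needed. This gives a locally compact version of the uniqueness that Szab\'o conjectured for countable torsion-free groups \cite[Conjecture~A]{Sza19b}.

\begin{theoremx}[see Theorem~\ref{thm:rigid} and Corollary~\ref{cor:ssa}]
A unital cocycle morphism between $\Gamma$-free actions that is a $KK^G$-equivalence is approximately unitarily equivalent to a cocycle conjugacy. If $G$ has no nontrivial compact subgroup, any two $\Gamma$-free actions on a finite strongly self-absorbing C*-algebra are cocycle conjugate.
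\end{theoremx}

The main step is an equivariant absorption theorem for the trace-kernel ideal. Strict comparison produces elements of that ideal with prescribed inner products, but $G$ does not act continuously on them. Inducing from $\Gamma$ to $G$ restores continuity, and the Rokhlin towers map the induced algebra back into the ultrapower. This takes $d+1$ order zero maps with non-commuting ranges, and there is no general estimate for the cross terms of their sum.

We remove the cross terms by the device that Cao, Fang and Wu introduced to prove stability of crossed products \cite[Section~8]{CFW26}. The order zero maps are bimodule maps over a fixed subalgebra. One first places the $d+1$ witnesses under orthogonal elements of that subalgebra, and only then applies the towers, normalized so that $\sum_l\varphi_l(1)^2=1$. In \cite{CFW26} the subalgebra is $C^*(G)$ and the witnesses detect stability. Here the subalgebra lies in the ultrapower, and the witnesses reproduce the coefficients of an arbitrary equivariant Hilbert module (Proposition~\ref{prop:local}).

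The surrounding strategy is Schafhauser's trace-kernel method \cite{Sch20,CGSTW23}, and Theorem~\ref{thm:rigid} is modelled on his $KK$-rigidity theorem \cite{Sch24}. Our use of excision follows Matui and Sato \cite{MS12}. Averaging over Rokhlin towers is familiar from \cite{Ocn85,Kis96}. Proposition~\ref{prop:unique} is a unital, approximate form of the uniqueness theorems in \cite{GS22,Sza26}, and uses a trick with quasicentral units from \cite{GS22}.

Section~\ref{sec2} collects preliminaries. Section~\ref{sec3} turns Rokhlin towers into maps on induced algebras, and Section~\ref{sec4} uses these maps to study the tracial quotient. Section~\ref{sec5} proves the absorption theorem. Section~\ref{sec6} treats lifts along absorbing extensions, and Section~\ref{sec7} contains the classification. Section~\ref{sec8} gives applications and examples.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
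The groups $\Gamma\leq G$ are fixed as above. Let $m$ be the invariant probability measure on $G/\Gamma$. Fix compact sets $1\in K_1\subseteq K_2\subseteq\cdots$ whose interiors cover $G$. We write $a=_\eps b$ for $\|a-b\|<\eps$. For $B\in\fM$, the factor $\pi_\tau(B)''$ is the hyperfinite $\mathrm{II}_1$ factor $\cR$ \cite{Con76}, and $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$ \cite[Corollary~4.6]{Ror04}. The induced traces on ultrapowers and on crossed products by $\Gamma$ are also called $\tau$.

A \emph{morphism} $\Phi=(\phi,u)\colon(A,\alpha)\to(B,\beta)$ of unital $G$-algebras always means a unital cocycle morphism. That is, $\phi$ is a unital homomorphism, $u\colon G\to U(B)$ is norm-continuous, $u_{gh}=u_g\beta_g(u_h)$ and $\Ad(u_g)\beta_g\phi=\phi\alpha_g$. We put
\[(\psi,w)(\phi,u)=(\psi\phi,\psi(u)w),\qquad \Ad(v)\Phi=(v\phi(\cdot)v^*,\,vu_g\beta_g(v)^*).\]
A \emph{cocycle conjugacy} is a morphism with $\phi$ bijective. We write $\sim$ for unitary equivalence. We write $\approx$ for approximate unitary equivalence, where the cocycles converge uniformly on compact sets.

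\begin{theorem}[{\cite[Section~4]{Sza21b}}]\label{thm:elliott}
Let $\Phi\colon A\to B$ and $\Psi\colon B\to A$ be morphisms of separable unital $G$-algebras with $\Psi\Phi\approx\id$ and $\Phi\Psi\approx\id$. Then $\Phi$ is approximately unitarily equivalent to a cocycle conjugacy.
\end{theorem}

An invariant ideal in a separable $G$-algebra has an increasing quasicentral approximate unit $(e_n)$ that is asymptotically invariant, uniformly on compact sets \cite[Lemma~1.4]{Kas88}. Given finite sets $F_n$ in the algebra, we can pass to a subsequence so that $d_n=(e_n-e_{n-1})^{1/2}$, with $e_0=0$, satisfies
\begin{equation}\label{eq:dn}
\|[d_n,b]\|\leq2^{-n},\qquad\|g(d_n)-d_n\|\leq2^{-n}\qquad(b\in F_n,\ g\in K_n).
\end{equation}

\subsection{Ultrapowers}
Let $\beta$ be an action on $B\in\fM$, and let $\omega$ be a free ultrafilter on a countable set. Let $\iota\colon B\to B_\omega$ be the constant embedding, and let $q\colon B_\omega\to B^\omega\cong\cR^\omega$ be the quotient by the trace-kernel ideal. Put
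\[\Bc=\Big\{(b_n)\in B_\omega\colon\inf_U\lim_{n\to\omega}\sup_{g\in U}\|\beta_g(b_n)-b_n\|=0\Big\},\]
where $U$ runs over the neighbourhoods of $1$. With $Q_B=q(\Bc)$ and $J_B=\Bc\cap\ker q$, we get an extension of $G$-algebras
\[0\to J_B\xrightarrow{\ j\ }\Bc\xrightarrow{\ q\ }Q_B\to0.\]
A continuous function $G\to B_\omega$ is always represented by a continuous function $G\to\ell^\infty(B)$. By compactness, an identity between such functions and translates of elements of $\Bc$ then holds along $\omega$ uniformly on compact subsets of $G$.

For $\omega$ on $\mathbb N$, let $\omega_k$ be the ultrafilter on $\mathbb N^k$ given by $\lim_{n_1\to\omega}\cdots\lim_{n_k\to\omega}$. The coordinate projections induce equivariant trace-preserving embeddings $\pi_i\colon\Bc\to B^c_{\omega_k}$ and, for $i<i'$, $\pi_{ii'}\colon B^c_{\omega_2}\to B^c_{\omega_3}$. Part (2) of the next lemma is a variant of intertwining through reparametrizations \cite{Gab20}.

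\begin{lemma}\label{lem:reindex}
Let $A$ be a separable unital $G$-algebra.
\begin{enumerate}
\item For morphisms $A\to\Bc$, the relations $\approx$ and $\sim$ agree. For morphisms $\Phi,\Phi'\colon A\to B$, we have $\iota\Phi\sim\iota\Phi'$ if and only if $\Phi\approx\Phi'$.
\item Let $\Psi\colon A\to\Bc$ be a morphism with $\pi_1\Psi\sim\pi_2\Psi$ in $B^c_{\omega_k}$ for some $k\geq2$. Then $\Psi\sim\iota\Phi$ for a morphism $\Phi\colon A\to B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a_i)$ be dense in the unit ball of $A$, and let $B^1$ be the unit ball of $B$. Give $X=(B^1)^{\mathbb N}\times C(G,B^1)$ the complete metric
\[\sum_i2^{-i}\big(\|b_i-b_i'\|+\max_{g\in K_i}\|u_g-u'_g\|\big).\]
The group $U(B)$ acts isometrically on $X$ by the formula for $\Ad$. The distance $\bar d$ between orbits is a complete pseudometric. A morphism $(\psi,w)\colon A\to\Bc$ is represented by a family $(x_n)$ in $X$, obtained by lifting the $\psi(a_i)$ and $w$.

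(1) Approximate unitary equivalence implies $\lim_\omega\bar d(x_n,x_n')=0$. Conversely, this condition gives unitaries $v_n$ such that the distance from $v_nx_n$ to $x_n'$ tends to $0$. Then $\beta_g(v_n)-w'^*_{g,n}v_nw_{g,n}\to0$ along $\omega$, uniformly on compact sets. So $(v_n)$ lies in $\Bc$ and implements a unitary equivalence. Both claims follow.

(2) We have $\lim_{n\to\omega}\lim_{n'\to\omega}\bar d(x_n,x_{n'})=0$. Thus $(x_n)$ is Cauchy along $\omega$ and has a limit $x\in X$. As in (1), a unitary in $\Bc$ conjugates $\Psi$ to a morphism represented by the constant family $x$.
\end{proof}

\subsection{Towers and induced algebras}
A \emph{tower} is an equivariant c.p.c.\ order zero map $C(G/\Gamma)\to\Bc\cap B'$. Towers are stable under the functional calculus of \cite{WZ09}. The $G$-continuous elements of $B_\infty$ are represented by equicontinuous sequences \cite{Bro00}. So, taking square roots, $\dR(\beta,\Gamma)\leq d$ gives towers with
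\begin{equation}\label{eq:towers}
\varphi_0(1)^2+\cdots+\varphi_d(1)^2=1.
\end{equation}

\begin{proposition}\label{prop:regular}
Let $\sigma$ be a regular residually compact approximation of $G$ in the sense of \cite{CFW26}, and suppose $\dR(\beta,H)<\infty$ for all $H\in\sigma$. Then $\sigma$ has a discrete member, and $\beta$ is $\Gamma$-free for every discrete $\Gamma\in\sigma$.
\end{proposition}

\begin{proof}
By regularity, some member of $\sigma$ meets a neighbourhood of $1$ trivially. Given $g\neq1$, choose $H\in\sigma$ with $g\notin H$, and $f\in C(G/H)$ with $gf\neq f$. One of the towers $\varphi$ relative to $H$ has nonzero trace. Then $\tau(\varphi(1)\varphi(\cdot))$ is a nonzero invariant measure, so it has full support. Hence $\beta_g$ moves $q(\varphi(f))\in B^\omega\cap B'$, and it cannot be inner on $\pi_\tau(B)''$.
\end{proof}

For a $\Gamma$-algebra $(C,\beta)$, let $\Ind C$ be the algebra of continuous functions $f\colon G\to C$ with $f(t\gamma)=\beta_\gamma^{-1}(f(t))$. It is a $G$-algebra under $(gf)(t)=f(g^{-1}t)$. For a $G$-algebra $S$ we have the equivariant embedding
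\[\eta\colon S\to\Ind S,\qquad\eta(b)(t)=\beta_t^{-1}(b),\]
and $h\otimes b\mapsto h\eta(b)$ identifies $C(G/\Gamma)\otimes S$ with $\Ind S$. Fix $\mu_0\in C_c(G)_+$ with $\sum_\gamma\mu_0(t\gamma)=1$ for all $t$. Averaging a continuous lift against $\mu_0$ shows that $\Ind$ preserves surjections.

\subsection{Equivariant $KK$-theory}
Kasparov products are written as compositions. Let $D$ and $I$ be separable $G$-algebras, with $D$ unital. A \emph{$D$-$I$-module} is a countably generated $G$-Hilbert $I$-module with a unital equivariant representation of $D$. For adjointable operators, $T\equiv T'$ means that $T-T'$ is compact.

We call $T$ an \emph{almost intertwiner} if $bT\equiv Tb$ and $g(T)\equiv T$ for all $b\in D$ and $g\in G$. Then $g\mapsto g(T)$ is norm-continuous \cite[Theorem~2]{Bro00}. It is an \emph{intertwiner} if equality holds. A sequence $(T_n)$ \emph{asymptotically intertwines} if $bT_n-T_nb\to0$ for all $b$, and $g(T_n)-T_n\to0$ uniformly on compact sets. An almost intertwiner is an \emph{essential embedding} if $T^*T\equiv1$, and an \emph{essential isomorphism} if also $TT^*\equiv1$. Expanding $|bT-Tb|^2$ and $|g(T)-T|^2$ shows that $T$ is an essential embedding as soon as
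\begin{equation}\label{eq:embedding}
T^*b\,g(T)\equiv b\qquad(b\in D,\ g\in G).
\end{equation}

The elements of $KK^G(D,I)$ are the classes $[\cF_0,\cF_1,T]$ of essential isomorphisms $T\colon\cF_0\to\cF_1$. These classes add under composition. Forgetting $D$ and $G$ gives the index $\ind T\in K_0(I)$. The elements of $KK_1^G(D,I)$ are the classes $[\cF,e]$ of almost intertwiners with $e\equiv e^*\equiv e^2$. For a non-separable second variable, $KK^G$ means the direct limit over separable invariant subalgebras. We use three known results.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} Homotopy of cycles agrees with operator homotopy up to degenerate cycles (\cite[Remarques~5.11]{BS89}; compare \cite[Section~2]{GS22}). Thus, if $[\cF_0,\cF_1,T]=0$, then for some module $\cG$ a norm-continuous path of essential isomorphisms joins $T\oplus1_\cG$ to a unitary intertwiner. If $[\cF,e]=0$, then for some modules $\cG,\cG'$ a norm-continuous path of odd cycles joins $e\oplus1_\cG\oplus0_{\cG'}$ to an intertwining projection.
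\item\label{K2} If $A$ is separable and nuclear, $KK^G(A,-)$ has natural six-term exact sequences for all extensions of $G$-algebras. Indeed, $\C$ is $KK^G$-equivalent to a proper nuclear algebra (\cite{HK01}; see \cite[Section~3]{Mey21}), and $KK^G(D,-)$ is half-exact for proper nuclear $D$ \cite[Proposition~5.7]{KS03}. We write $\partial$ for the boundary maps.
\item\label{K3} For an amenable group, the algebras induced from compact subgroups generate the Kasparov category as a localizing subcategory. A class whose restrictions to all compact subgroups are invertible is invertible (\cite{HK01} and \cite[Theorems~4.7 and~8.5]{MN06}).
\end{enumerate}

Let $0\to I\xrightarrow{j}E\xrightarrow{q}E/I\to0$ be an extension of separable $G$-algebras, with $E$ unital. We identify $E$ with the pullback of $\mathcal M(I)$ and $E/I$ over $\mathcal M(I)/I$. A morphism $\Phi=(\phi,u)\colon D\to E$ makes $I$ into a $D$-$I$-module $I_\Phi$, with $g\cdot x=u_g\beta_g(x)$. The module $E_\Phi$ likewise defines $[\Phi]\in KK^G(D,E)$.

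Suppose $v\in U(E/I)$ and $\Ad(v)q\Phi=q\Psi$. Any lift $z\in E$ of $v$ is an essential isomorphism $I_\Phi\to I_\Psi$, and we denote its class by $[\Phi,\Psi,v]$. This class is natural for morphisms into $D$ and for maps of extensions, and
\begin{equation}\label{eq:diff}
[\Phi,\Psi,v]+[\Psi,\Xi,w]=[\Phi,\Xi,wv],\qquad j[\Phi,\Psi,v]=[\Phi]-[\Psi].
\end{equation}
The second identity comes from the homotopy $\{f\in C([0,1],E)\colon f(0)\in I\}$.

\section{Rokhlin towers and induction from the lattice}\label{sec3}

In this section we use towers to map induced algebras back into the ultrapower. Until the end of Section~\ref{sec5}, $\beta$ is a $\Gamma$-free action on $B\in\fM$, $d=\dR(\beta,\Gamma)$, and $\alpha$ is an arbitrary action on $A\in\fM$.

\begin{lemma}\label{lem:R}
Let $\varphi_0,\ldots,\varphi_k$ be towers. Let $S\subseteq\Bc$ be a separable unital $G$-invariant subalgebra, and let $C\subseteq B_\omega$ be a separable $\Gamma$-invariant subalgebra containing $S$. There are c.p.c.\ maps $R_l\colon\Ind C\to\Bc$ such that, for $f,f'\in\Ind C$, $b\in S$ and $g\in G$:
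\begin{enumerate}[label=(\alph*)]
\item $R_l(f)R_l(f')=R_l(1)R_l(ff')$ and $\beta_g(R_l(f))=R_l(gf)$;
\item $R_l(\eta(b)f)=bR_l(f)$ and $R_l(f\eta(b))=R_l(f)b$;
\item $\tau(R_l(f))=\tau(\varphi_l(1))\int_{G/\Gamma}\tau\circ f\,dm$;
\item $\sum_lR_l(1)^2=1$, provided that $\sum_l\varphi_l(1)^2=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula $r_l(h\eta(b))=\varphi_l(h)b$ defines c.p.c.\ order zero maps $r_l\colon\Ind B\to\Bc$. They satisfy (a)--(d) with $S=C=B$. For (c), note that $b\mapsto\tau(\varphi_l(h)b)$ is a multiple of the unique trace, and that $\tau\circ\varphi_l$ is a multiple of $m$. By the Choi--Effros theorem, $r_l$ lifts to a family of c.p.c.\ maps $r_{l,n}\colon\Ind B\to B$.

Each $f\in\Ind C$ lifts to some $(f_n)\in\Ind\ell^\infty(B)$, and $\lim_\omega\|f_n\|=\|f\|$ because $G/\Gamma$ is compact. This gives an equivariant embedding $\Ind C\to(\Ind B)_\omega$. For $b=(b_n)\in S$ it sends $\eta(b)$ to $(\eta(b_n))$, since $b\in\Bc$.

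Enumerate the index set, and fix lifts of dense sequences in $\Ind C$ and in $S$. For each $n$ choose an index $n'$ such that the maps $r_{l,n'}$ satisfy (a)--(d) up to $1/n$, for $g\in K_n$ and for the $n$-th entries of the first $n$ lifts. Put $R_l(f)=(r_{l,n'}(f_n))_n$. Then (a)--(d) hold by density. Equivariance holds uniformly on compact sets, so $R_l$ takes values in $\Bc$.
\end{proof}

Modulo the trace-kernel ideal, one tower is enough.

\begin{proposition}\label{prop:R}
Let $S\subseteq Q_B$ be a separable unital $G$-invariant subalgebra, and let $C\subseteq B^\omega$ be a separable $\Gamma$-invariant subalgebra containing $S$. There is a unital equivariant homomorphism $R\colon\Ind C\to Q_B$ with $R\circ\eta=\id_S$.
\end{proposition}

\begin{proof}
Let $s$ be the supremum of $\tau(\varphi(1))$ over all towers. Given $\eps>0$, choose a tower $\varphi$ such that $h=\varphi(1)$ has trace greater than $s-\eps$. One of the towers in \eqref{eq:towers} has trace at least $1/(d+1)$. Apply Lemma~\ref{lem:R} to it and restrict the resulting map to $C(G/\Gamma)$. This gives a tower $\varphi'$ that commutes with the range of $\varphi$ and satisfies $\tau(b\varphi'(1))\geq\tau(b)/(d+1)$ for positive $b\in C^*(1,h)$.

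Put $k(t)=\min(1,t/\eps)$. Since $k(\varphi)$ is a tower, $\tau(k(h))\leq s$. The towers $(\varphi-\eps)_+$ and $(1-k(h))\varphi'$ have orthogonal ranges, so their sum is a tower. Hence
\[s\geq s-2\eps+(1-s)/(d+1).\]
It follows that $s=1$, and a diagonal argument gives a tower $\varphi_0$ with $\tau(\varphi_0(1))=1$.

Choose separable invariant algebras $\tilde S\subseteq\Bc$ and $\tilde S\subseteq\tilde C\subseteq B_\omega$ that map onto $S$ and $C$, and apply Lemma~\ref{lem:R} to $\varphi_0$. The map $qR_0$ is unital, so it is a homomorphism by (a). By (c) it vanishes on $\Ind(\tilde C\cap\ker q)$, so it descends to $\Ind C$. By (b) the resulting map $R$ satisfies $R\circ\eta=\id_S$.
\end{proof}

\section{The tracial quotient}\label{sec4}

The algebra $Q_B$ need not be a von Neumann algebra, and its $K_1$-group can be nonzero. Proposition~\ref{prop:R} lets us study it through the action of $\Gamma$ on the factor $B^\omega$. We start with a standard consequence of Ocneanu's theorem.

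\begin{lemma}\label{lem:ocneanu}
For every action of $\Gamma$ on $\cR$ and every separable set $C\subseteq B^\omega$, there is a unital normal $\Gamma$-equivariant embedding $\cR\to B^\omega\cap C'$.
\end{lemma}

\begin{proof}
Call the given action $\sigma$. Any two outer actions of $\Gamma$ on $\cR$ are cocycle conjugate \cite{Ocn85}. This applies to $\beta|_\Gamma$ and $\beta|_\Gamma\otimes\sigma^{\otimes\infty}$. The tensor factors give embeddings $\cR\to\pi_\tau(B)''$ that are asymptotically central and asymptotically equivariant in $\|\cdot\|_2$. Now reindex.
\end{proof}

The Bernoulli shift on $\cR^{\otimes\Gamma}$ contains $L^\infty([0,1]^\Gamma)$, and $\Gamma$ acts essentially freely on $[0,1]^\Gamma$. So inside a copy of $\cR$ commuting with $C$ we can find:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} for finite $L\subseteq\Gamma$, a projection $e\neq0$ with $e\beta_\gamma(e)=0$ for $\gamma\in L\setminus\{1\}$;
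\item\label{O2} for a finite subgroup $H\leq\Gamma$, a unital $H$-equivariant copy of $C(H)$;
\item\label{O3} for finite $L\subseteq\Gamma$ and $\eps>0$, projections $(e_\gamma)_{\gamma\in\Gamma}$ with sum $1$ such that $\sum_\gamma\|\beta_{\gamma'}(e_\gamma)-e_{\gamma'\gamma}\|_1<\eps$ for $\gamma'\in L$.
\end{enumerate}
For \ref{O3}, use that the orbit relation is hyperfinite \cite{OW80}. Take a large finite subrelation and choose a root in each class measurably. Let $e_\gamma$ be the indicator of the set of points $x$ whose root is $\gamma^{-1}x$.

\begin{proposition}\label{prop:Q}
\begin{enumerate}
\item There is a unital equivariant homomorphism $\theta\colon A\to Q_B$.
\item For each $n$, every separable subset of $Q_B$ commutes with a unital copy of $M_n$ in the fixed point algebra of $Q_B$. Every element of $K_1(Q_B)$ is the class of a unitary in $Q_B$.
\item Any two morphisms $A\to Q_B$ are unitarily equivalent.
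\item For a morphism $\Phi\colon A\to Q_B$, the group $\{v\in U(Q_B)\colon\Ad(v)\Phi=\Phi\}$ is path connected.
\end{enumerate}
\end{proposition}

\begin{proof}
In each part, $R$ is given by Proposition~\ref{prop:R} for algebras $S\subseteq C$ containing the relevant elements.

(1) Lemma~\ref{lem:ocneanu}, applied to $\pi_\tau(A)''$, gives a $\Gamma$-equivariant embedding $\theta_0\colon A\to C$. Put $\theta=R\circ\Ind(\theta_0)\circ\eta$.

(2) Take a $\Gamma$-fixed unital copy of $M_n$ in $B^\omega\cap S'$, and apply $R$ to the constant functions with values in it. The inclusion $S\to Q_B$ then factors through $S\to S\otimes M_n$. The latter map sends the class of $w\in U(M_n(S))$ to the class of the unitary $w^n$.

(3) Let $(\phi_0,u^0)$ and $(\phi_1,u^1)$ be the morphisms. Let $\mathcal U$ be the set of unitaries $v\in B^\omega$ with $v\phi_0(\cdot)v^*=\phi_1$. Both $\phi_i$ extend to embeddings of $\cR$, so $\mathcal U$ contains some $v_0$. The formula $g*v=u^1_g\beta_g(v)u_g^{0*}$ defines an action of $G$ on $\mathcal U$.

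Take projections as in \ref{O3} that commute with $S$ and with $\Gamma*v_0$. Then $\sum_\gamma e_\gamma(\gamma*v_0)$ lies in $\mathcal U$, and each element of $L$ moves it by less than $\eps$ in $\|\cdot\|_1$. By a diagonal argument, $\mathcal U$ contains a $\Gamma$-fixed element $v$. The function
\[f(t)=\beta_t^{-1}(t*v)=\beta_t^{-1}(u^1_t)\,v\,\beta_t^{-1}(u^0_t)^*\]
is norm-continuous, and it is a unitary in $\Ind C$. It conjugates $\eta\phi_0$ to $\eta\phi_1$ and satisfies $\eta(u^1_g)(gf)\eta(u^0_g)^*=f$. Thus $R(f)$ is the required unitary.

(4) Use the notation of (3) with both morphisms equal to $\Phi$. By Borel functional calculus, $v=e^{ih}$ for a self-adjoint $h\in B^\omega$ that commutes with $\phi_0(A)$ and satisfies $g*h=h$. Then $f(t)=\beta_t^{-1}(t*h)$ belongs to $\Ind C$ and $e^{if}=\eta(v)$. The path $s\mapsto R(e^{isf})$ joins $1$ to $v$ within the group.
\end{proof}

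For $x\in KK^G(D,Q_B)$, define $\tr(x)=\tau_*\circ K_0(x\rtimes\Gamma)$.

\begin{proposition}\label{prop:tr}
Let $D$ be a separable $G$-algebra that satisfies the UCT as a C*-algebra. Then $\tr\colon KK^G(D,Q_B)\to\Hom(K_0(D\rtimes\Gamma),\R)$ is injective.
\end{proposition}

\begin{proof}
We first show that the analogous map $\tr$ from $KK^\Gamma(D,B^\omega)$ is injective. Its domain and codomain are cohomological functors of $D\in KK^\Gamma$. They turn countable direct sums into products, since the separable subalgebras of $B^\omega$ are countably directed. For $D=C_0(\Gamma)$, the map is the isomorphism $\tau_*\colon K_0(B^\omega)\to\R$. For the suspension of $C_0(\Gamma)$, both sides vanish. So $\tr$ is bijective on the localizing subcategory $\mathcal L$ generated by $C_0(\Gamma)$.

The object $C_0(\Gamma)$ represents $K_0$. By Brown representability \cite[Section~6]{MN06}, there is a morphism $\tilde D\to D$ in $KK^\Gamma$ with $\tilde D\in\mathcal L$ whose cone $X$ has $K_*(X)=0$. As $X$ satisfies the UCT, it is $KK$-contractible. It suffices to show that $KK_*^\Gamma(X,B^\omega)=0$, for then $KK^\Gamma(D,B^\omega)\cong KK^\Gamma(\tilde D,B^\omega)$ and injectivity follows by naturality.

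By \ref{K3}, $X=\C\otimes X$ lies in the localizing subcategory generated by the algebras $\Ind_H^\Gamma(Y\otimes X)$ with $H$ finite. Recall from \cite[Section~3.2]{MN06} that induction is left adjoint to restriction for open subgroups, and right adjoint to it for cocompact ones. So we must show that $KK^H(Y\otimes X,B^\omega)=0$. By \ref{O2}, the inclusion of a separable invariant subalgebra $C\subseteq B^\omega$ factors $H$-equivariantly through $C(H)\otimes C$. Finally,
\[KK^H(Y\otimes X,C(H)\otimes C)\cong KK(Y\otimes X,C)=0.\]

Now let $x\in KK^G(D,S)$, with $S\subseteq Q_B$ separable, and suppose $\tr(x)=0$. By the above, there is an inclusion $i\colon S\to C$ into a separable $\Gamma$-invariant subalgebra of $B^\omega$ with $i\circ x|_\Gamma=0$. Since $\Ind(x|_\Gamma)=\id_{C(G/\Gamma)}\otimes x$, the image of $x$ in $KK^G(D,Q_B)$ is
\[R\circ\Ind(i)\circ\eta\circ x=R\circ\Ind(i\circ x|_\Gamma)\circ\eta=0.\qedhere\]
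\end{proof}

By suspension, the same statement holds for $KK_1^G$ and $K_1$.

\section{Absorption in the trace-kernel extension}\label{sec5}

In this section we prove the absorption theorem. Fix $\theta$ as in Proposition~\ref{prop:Q}. It is injective because $A$ is simple. Put
\[\cP=\{b\in\Bc\colon q(b)\in\theta(A)\},\qquad p=\theta^{-1}q\colon\cP\to A.\]
Elements of $\cP$ act on $A$-$I$-modules through $p$.

\begin{definition}
An extension $0\to I\to P\to A\to0$ of separable $G$-algebras, with $P$ unital, is \emph{absorbing} if every $A$-$I$-module, regarded as a $P$-$I$-module, has an essential embedding into $I$.
\end{definition}

The first lemma supplies stability witnesses in the sense of Hjelmborg and R{\o}rdam, as in \cite{Sch20}.

\begin{lemma}\label{lem:witness}
Let $r\in B^\omega$ be a nonzero projection, and let $Y\subseteq B_\omega$ be a separable set with $q(Y)r=0$. For every positive contraction $c\in\ker q$ there is $s\in\ker q$ with $s^*s=c$ and $Ys=0$.
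\end{lemma}

\begin{proof}
Let $b$ be a positive contraction of the form $\sum_kt_ky_k^*y_k$, where $t_k>0$ and $(y_k)$ is dense in $Y$. For $\eps>0$ put $f=(1-b/\eps)_+$. Then $q(f)r=r$, so $\tau(f)>0$. Represent $b$ and $c$ by positive contractions $b_n,c_n$, and put $f_n=(1-b_n/\eps)_+$. For $\omega$-almost all $n$,
\[d_\tau((c_n-\eps)_+)\leq\tau(c_n)/\eps<\tau(f_n)\leq d_\tau(f_n).\]
Strict comparison gives $s_n\in\overline{f_nB}$ with $s_n^*s_n=(c_n-2\eps)_+$, and then $\|b_ns_n\|\leq\eps$. A diagonal argument gives $s$ with $s^*s=c$ and $bs=0$.
\end{proof}

Let $S\subseteq\Bc$ be a separable unital invariant subalgebra with $\theta(A)\subseteq q(S)$. For a nonzero $G$-invariant projection $e\in Q_B$ commuting with $\theta(A)$, put
\[N_e=\{x\in\ker q\colon bx=0\text{ for all }b\in S\text{ with }q(b)e=0\}.\]
This is a closed $\Gamma$-invariant right ideal of $B_\omega$, and $(S\cap\cP)N_e\subseteq N_e$.

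\begin{lemma}\label{lem:lattice}
Let $I\subseteq S\cap J_B$ be an invariant subalgebra and let $\cF$ be an $A$-$I$-module. Let $Z\subseteq\cF$ and $F\subseteq S\cap\cP$ be compact, let $L\subseteq\Gamma$ be finite, and let $\eps>0$. There is a continuous map $y\colon Z\to N_e$ with
\[y(\zeta)^*\,b\,\beta_\gamma(y(\zeta'))=_\eps\delta_{\gamma,1}\langle\zeta,b\zeta'\rangle\qquad(\zeta,\zeta'\in Z,\ b\in F,\ \gamma\in L).\]
\end{lemma}

\begin{proof}
We may assume $1\in F$ and $1\in L$, so that the conclusion bounds $\|y\|$. Using finite nets and a partition of unity on $Z$, we may then assume that $F$ and $Z$ are finite.

Fix a pure state $\nu$ on $A$. The c.p.\ map $a\mapsto[\langle\zeta,a\zeta'\rangle]_{\zeta,\zeta'\in Z}$ is nuclear. By Choi's description of c.p.\ maps on matrix algebras, it is a pointwise limit of maps $a\mapsto w^*\psi(a)w$, where $\psi\colon A\to M_n$ is u.c.p.\ and $w$ is a rectangular matrix over $I$. The GNS representation of $\nu$ is faithful and contains no nonzero compact operator. So by Glimm's lemma \cite[Section~1.7]{BO08}, $\psi$ is a pointwise limit of maps $a\mapsto[\nu(a_k^*aa_{k'})]_{k,k'}$. Hence there are $b_k\in S\cap\cP$, $w_{k,\zeta}\in I$ and a positive contraction $c\in I$ with
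\[\langle\zeta,b\zeta'\rangle=_{\eps/2}\sum_{k,k'}\nu(p(b_k^*bb_{k'}))\,w_{k,\zeta}^*\,c\,w_{k',\zeta'}\qquad(\zeta,\zeta'\in Z,\ b\in F).\]
We shall put $y(\zeta)=\sum_kb_ksw_{k,\zeta}$. It therefore suffices to find, for a given finite set $F'\subseteq\cP$ and $\eps'>0$, an element $s\in N_e$ with
\begin{equation}\label{eq:seed}
s^*b\beta_\gamma(s)=_{\eps'}\delta_{\gamma,1}\,\nu(p(b))\,c\qquad(b\in F',\ \gamma\in L).
\end{equation}

By excision \cite{AAP86}, there is $h\in A_+$ of norm one with $\|h(a-\nu(a))h\|<\eps'/4$ for $a\in p(F')$. Since $A$ is simple, the projection $r_0=1_{[1/2,1]}(\theta(h))e$ is nonzero. Choose a projection $r_1$ as in \ref{O1}, inside a factor commuting with $r_0$ and $\theta(A)$. Then $r=r_0r_1$ is a nonzero projection under $e$, and
\[\big\|r\big(q(b)-\delta_{\gamma,1}\nu(p(b))\big)\beta_\gamma(r)\big\|<\eps'\qquad(b\in F',\ \gamma\in L).\]
Lift $r$ to a positive contraction $\tilde r\in B_\omega$. There are $x_{b,\gamma}\in\ker q$ with
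\[\tilde r\big(b-\delta_{\gamma,1}\nu(p(b))\big)\beta_\gamma(\tilde r)=_{\eps'}x_{b,\gamma}.\]
Apply Lemma~\ref{lem:witness} to the set consisting of $1-\tilde r$, the $x_{b,\gamma}^*$, and all $b\in S$ with $q(b)e=0$. The resulting $s$ lies in $N_e$ and satisfies $s^*s=c$, $\tilde rs=s$ and $s^*x_{b,\gamma}=0$. This gives \eqref{eq:seed}.
\end{proof}

We now pass from $\Gamma$ to $G$. This is where the device of \cite[Section~8]{CFW26} enters.

\begin{proposition}\label{prop:local}
Let $I\subseteq J_B$ be a separable invariant subalgebra, and let $\xi_1,\ldots,\xi_n$ be vectors in an $A$-$I$-module. For finite $F\subseteq\cP$, compact $K\subseteq G$ and $\eps>0$, there are $x_1,\ldots,x_n\in J_B$ with
\[x_i^*\,b\,\beta_g(x_{i'})=_\eps\langle\xi_i,b\,g\xi_{i'}\rangle\qquad(b\in F,\ g\in K,\ i,i'\leq n).\]
\end{proposition}

\begin{proof}
We may assume that the $\xi_i$ and the elements of $F$ are contractions. Put $\eps_1=\eps/(2d+2)$. By Proposition~\ref{prop:Q}(2), there are pairwise orthogonal nonzero invariant projections $e_0,\ldots,e_d\in Q_B$ commuting with $\theta(A)$. Lift them to positive contractions $c_0,\ldots,c_d\in\Bc$. Choose $S$ as above so that it contains $I$, $F$ and the $c_l$. By the definition of $N_{e_l}$,
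\begin{equation}\label{eq:position}
\eta(c_k)f=\delta_{k,l}f\qquad\text{whenever $f\in\Ind B_\omega$ takes values in $N_{e_l}$}.
\end{equation}

\emph{Step 1: witnesses in the induced algebra.} By amenability, there is $h\in C_c(G)_+$ with $\int h=1$ and $\|gh-h\|_1<\eps_1$ for $g\in K$. Put $\mu=(h*\mu_0)^{1/2}$ and $M=\operatorname{supp}\mu$. Then $\sum_\gamma\mu(t\gamma)^2=1$ and $\sum_\gamma|\mu(t\gamma)^2-\mu(g^{-1}t\gamma)^2|<\eps_1$. Therefore
\begin{equation}\label{eq:mu}
1-\eps_1\leq\sum_\gamma\mu(t\gamma)\mu(g^{-1}t\gamma)\leq1\qquad(t\in G,\ g\in K).
\end{equation}
Each coset $t\Gamma$ meets $M$ in at most $n_0=|\Gamma\cap M^{-1}M|$ points. For each $l$, apply Lemma~\ref{lem:lattice} with the projection $e_l$, the tolerance $\eps_1/n_0^2$, and the sets
\[\{t^{-1}\xi_i\colon t\in M,\ i\leq n\},\qquad\{\beta_t^{-1}(b)\colon t\in M,\ b\in F\},\qquad\Gamma\cap M^{-1}KM.\]
Call the resulting map $y_l$, and define
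\[f_{l,i}(t)=\sum_{\gamma\in\Gamma}\mu(t\gamma)\,\beta_\gamma\big(y_l((t\gamma)^{-1}\xi_i)\big).\]
This is an element of $\Ind B_\omega$ with values in $N_{e_l}$. The value of $f_{l,i}^*\eta(b)(gf_{l,i'})$ at $t$ is
\[\sum_{\gamma,\gamma'}\mu(t\gamma)\mu(g^{-1}t\gamma')\,\beta_\gamma\Big(y_l((t\gamma)^{-1}\xi_i)^*\,\beta_{t\gamma}^{-1}(b)\,\beta_{\gamma^{-1}\gamma'}\big(y_l((t\gamma')^{-1}g\xi_{i'})\big)\Big).\]
At most $n_0^2$ terms are nonzero. Up to $\eps_1/n_0^2$, the factor $\beta_\gamma(\cdots)$ equals $0$ if $\gamma\neq\gamma'$, and equals $\beta_t^{-1}(\langle\xi_i,b\,g\xi_{i'}\rangle)$ if $\gamma=\gamma'$. With \eqref{eq:mu} we obtain
\begin{equation}\label{eq:induced}
f_{l,i}^*\,\eta(b)\,(gf_{l,i'})=_{2\eps_1}\eta(\langle\xi_i,b\,g\xi_{i'}\rangle).
\end{equation}

\emph{Step 2: transfer by the towers.} Let $C\subseteq B_\omega$ be a separable $\Gamma$-invariant algebra containing $S$ and the values of all $f_{l,i}$. Apply Lemma~\ref{lem:R} to the towers \eqref{eq:towers}, and set
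\[x_i=\sum_{l=0}^dR_l(f_{l,i}).\]
By (a) and (c), $x_i\in J_B$. By (a) and (b), $b\beta_g(R_l(f_{l,i'}))=R_l(f'_l)$, where $f'_l=\eta(b)(gf_{l,i'})$ again takes values in $N_{e_l}$. For $k\neq l$, the bimodule property and \eqref{eq:position} give
\[R_k(f_{k,i})^*R_l(f_l')=R_k(f_{k,i})^*\,c_k\,R_l(f_l')=R_k(f_{k,i})^*R_l(\eta(c_k)f_l')=0.\]
Only the diagonal terms remain. By \eqref{eq:induced}, (b) and (d),
\[x_i^*b\beta_g(x_{i'})=\sum_lR_l(1)R_l(f_{l,i}^*f_l')=_\eps\sum_lR_l(1)^2\langle\xi_i,b\,g\xi_{i'}\rangle=\langle\xi_i,b\,g\xi_{i'}\rangle.\qedhere\]
\end{proof}

The local statement implies absorption by an argument of Voiculescu type.

\begin{theorem}\label{thm:absorb}
Every separable subset of $\Bc$ lies in a separable unital invariant subalgebra $E$ with $\theta(A)\subseteq q(E)$ such that, for $I=E\cap J_B$ and $P=E\cap\cP$, the extension $0\to I\to P\to A\to0$ is absorbing.
\end{theorem}

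\begin{proof}
Consider the problem of minimizing
\[\max\{\|x_i^*b\beta_g(x_{i'})-t_{b,i,i'}(g)\|\colon b\in F,\ g\in K_k,\ i,i'\leq n\}\]
over $x_1,\ldots,x_n\in J_B$ of norm at most $2$. Its data are $k$, $n$, a finite set $F\subseteq\cP$, and functions $t_{b,i,i'}\in C(K_k,J_B)$. Start with a separable unital invariant algebra $E_1$ that contains the given set and satisfies $\theta(A)\subseteq q(E_1)$. Obtain $E_{r+1}$ from $E_r$ by adjoining the orbits of minimizing sequences for a countable dense set of data from $E_r$. Put $E=\overline{\bigcup_rE_r}$. The displayed quantity depends continuously on the data, uniformly in the $x_i$. So for data from $E$, the infimum over $I$ equals the infimum over $J_B$. Consequently Proposition~\ref{prop:local} holds with $x_i\in I$ whenever $F\subseteq P$.

Let $\cF$ be an $A$-$I$-module. Choose finite sets $1\in F_1\subseteq F_2\subseteq\cdots$ with dense union in the unit ball of $P$, elements $d_n\in\mathcal K(\cF)$ as in \eqref{eq:dn}, and a strictly positive $c\in I$. We construct compact operators $T_n\colon\cF\to I$ recursively, so that for $b\in F_n$, $g\in K_n$ and $k<n$,
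\begin{gather*}
\|T_n^*b\,g(T_n)-d_nb\,g(d_n)\|\leq2^{-n},\qquad\|cT_n\|\leq2^{-n},\\
\|T_n^*b\,g(T_k)\|\leq4^{-n},\qquad\|T_k^*b\,g(T_n)\|\leq4^{-n}.
\end{gather*}
The operators $b\,g(T_k)$ and $g^{-1}(b^*T_k)$ form a compact set, so some positive contraction $c'\in I$ acts on them almost as a left unit. Approximate $d_n$ by a finite sum $\sum_i\xi_i\langle\zeta_i,\cdot\rangle$. Apply Proposition~\ref{prop:local} to the $\xi_i$, to $K_n$ and to $F_n\cup\{c^2,c'^2\}$, and put $T_n=\sum_ix_i\langle\zeta_i,\cdot\rangle$. The first estimate holds if the tolerances are small. Since $c$ and $c'$ act as zero on $\cF$, both $cT_n$ and $c'T_n$ are small, which gives the other three.

These estimates show that the partial sums of $\sum_nT_n$ are bounded and converge pointwise. Their adjoints converge on the dense set $cI$. So $V=\sum_nT_n$ is adjointable. For $b\in\bigcup_nF_n$ and $g\in G$, the operator $V^*b\,g(V)$ differs from $\sum_nd_n^2b=b$ by a norm-convergent series of compact operators. By \eqref{eq:embedding}, $V$ is an essential embedding.
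\end{proof}

\section{Lifts along absorbing extensions}\label{sec6}

In this section $I\subseteq P\subseteq E$ are as in Theorem~\ref{thm:absorb}. We write $i\colon P\to E$ for the inclusion, and $j$ for the inclusion of $I$ in either algebra. We prove two lemmas, and then existence and uniqueness of lifts.

\begin{lemma}\label{lem:shift}
Let $\cX$ be a $P$-$I$-module essentially isomorphic to $I$, and let $\cG$ be an $A$-$I$-module. Let $Z\colon\cX\to\cX'$ be an operator into a Hilbert $I$-module that is unitary modulo compacts. There are unitaries $U_n\colon\cX\oplus\cG\to\cX$ and $U_n'\colon\cX'\oplus\cG\to\cX'$ such that:
\begin{enumerate}
\item $ZU_n\equiv U_n'(Z\oplus1)$;
\item each $U_n$ is an almost intertwiner with class $0$ in $KK^G(P,I)$;
\item $(U_n)$ asymptotically intertwines, and so does $(U_n')$ if $Z$ is an essential isomorphism of $P$-$I$-modules.
\end{enumerate}
\end{lemma}

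\begin{proof}
Take an essential embedding $V\colon\cG^\infty\to\cX$, and let $\Sigma$ be the unilateral shift on $\cG^\infty$. For every compact operator $k$ we have $\|k\Sigma^n\|\to0$. Replace $V$ by $V\Sigma^n$ with $n$ large and take polar parts. Then $V$ is an isometry, and there is an isometry $V'\equiv ZV$. The isometries $V_n=V\Sigma^n$ asymptotically intertwine. Put
\[U_n(x,\xi)=(1-V_nV_n^*)x+V_n(\xi,V_n^*x),\]
where $(\xi,V_n^*x)\in\cG^\infty$ is obtained by placing $\xi$ in front of the sequence $V_n^*x$. Define $U_n'$ from $V'$ in the same way. All claims are now clear except for the class of $U_n$. For that, apply the same formula to the isometries $(\cos t\,V_n,\sin t)\colon\cG^\infty\to\cX\oplus\cG^\infty$. This joins $U_n\oplus1$ to a unitary intertwiner.
\end{proof}

The next lemma is a form of equivariant dilation for amenable groups; compare \cite{Tho00}.

\begin{lemma}\label{lem:dilate}
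The $P$-$I$-module $I$ has an essential embedding into an $A$-$I$-module.
\end{lemma}

\begin{proof}
Let $\psi\colon A\to P$ be a u.c.p.\ section. Give $L^2(G,I)$ the action $(g\xi)(t)=\beta_g(\xi(g^{-1}t))$. The formula $(\Theta(a)\xi)(t)=\beta_t(\psi(\alpha_t^{-1}(a)))\xi(t)$ defines an equivariant u.c.p.\ map. Choose unit vectors $h_n\in C_c(G)\subseteq L^2(G)$ with $|1-\langle h_n,gh_n\rangle|\leq2^{-n}$ for $g\in K_n$, and put $W_nx=h_n\otimes x$. Then
\[W_n^*\,\Theta(p(b))\,g(W_n)=\langle h_n,gh_n\rangle b+k_n(b,g)\qquad(b\in P),\]
where $k_n(b,\cdot)\colon G\to I$ is continuous. Let $F_n\subseteq P$ be as in the proof of Theorem~\ref{thm:absorb}. Choose $d_n\in I$ as in \eqref{eq:dn}, with the extra property that $\|d_nk_n(b,g)\|\leq2^{-n}$ for $n\geq2$, $b\in F_n$ and $g\in K_n$. This is possible because $d_n^2\leq1-e_{n-1}$.

The isometry $W=(W_nd_n)_n\colon I\to L^2(G,I)^\infty$ satisfies $W^*\Theta^\infty(p(b))g(W)\equiv b$. Compose $W$ with the equivariant isometry $\xi\mapsto1\otimes\xi$ into the Stinespring module $A\otimes_{\Theta^\infty}L^2(G,I)^\infty$, and use \eqref{eq:embedding}.
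\end{proof}

Let $\cF$ be an $A$-$I$-module and $T\colon\cF\to I$ an essential isomorphism. The ideal $I$ acts as zero on $\cF$ and by compact operators on $I$. Therefore
\begin{equation}\label{eq:cj}
[\cF,I,T]\circ j=-1\in KK^G(I,I).
\end{equation}

\begin{proposition}\label{prop:exist}
Let $\lambda\in KK^G(A,P)$ satisfy $p\lambda=1$. Let $z\in E$ be such that $v=q(z)$ is unitary and $j_*(\ind z)=\lambda_*[1]-[1]$ in $K_0(P)$. Then there is a morphism $\Phi\colon A\to E$ with $\Ad(v)q\Phi=\theta$ and $[\Phi p,i,v]\lambda=0$. In particular, $[\Phi]=i\lambda$.
\end{proposition}

\begin{proof}
Let $V\colon I\to\cH$ be given by Lemma~\ref{lem:dilate}, and put $x=[\cH,VV^*]\in KK_1^G(A,I)$. Over $P$, a rotation on $\cH\oplus I$ joins $VV^*\oplus0$ to $0\oplus1$. So $xp=0$, and hence $x=xp\lambda=0$. Apply \ref{K1}, and use that homotopic projections are equivalent in the C*-algebra of almost intertwiners modulo compacts. We obtain $A$-$I$-modules $\cF_0$ and $\cG$ such that $\cF_0$ is essentially isomorphic to $I\oplus\cG$. Lemma~\ref{lem:shift} then gives an essential isomorphism $T_0\colon\cF_0\to I$. Let $c_0\in KK^G(P,I)$ be its class.

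Write $-c_0\lambda=[\cG_0,\cG_1,T_1]$. Compose $T_0\oplus T_1$ with a unitary $I\oplus\cG_1\to I$ from Lemma~\ref{lem:shift}. This gives an essential isomorphism $T\colon\cF\to I$, where $\cF=\cF_0\oplus\cG_0$. Its class $c=c_0-c_0\lambda p$ satisfies $c\lambda=0$. By \eqref{eq:cj},
\[\ind T=c_*[1]=c_*([1]-\lambda_*[1])=\ind z.\]

Thus $z^*T$ has index zero. Apply \ref{K1} with trivial group and $D=\C$, together with Kasparov's stabilization theorem. It follows that $z^*T\oplus1_{\ell^2(I)}$ is joined to a unitary through operators that are unitary modulo compacts. Hence it is congruent to a unitary $W_0$. A covariant representation of $(A,G)$ on $\ell^2$ makes $\ell^2(I)$ an $A$-$I$-module.

Apply Lemma~\ref{lem:shift} with $Z=z^*$, and put $W=U_1'W_0\colon\cF\oplus\ell^2(I)\to I$. This is a unitary, and $zW\equiv U_1(T\oplus1)$ is an essential isomorphism with class $c$. Therefore the pairs
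\[\phi(a)=(WaW^*,\,v^*\theta(a)v),\qquad u_g=(Wg(W)^*,\,v^*\beta_g(v))\]
lie in the pullback $E$. They define a morphism $\Phi$; the cocycle is norm-continuous because $W\equiv z^*(zW)$. Now $W$ is a unitary intertwiner onto $I_\Phi$, so $[\Phi p,i,v]=c$. The last claim follows from \eqref{eq:diff}.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $\Phi,\Psi\colon A\to E$ be morphisms such that $q\Phi\sim\theta$ in $E/I$. If $\Ad(v)q\Phi=q\Psi$ and $[\Phi,\Psi,v]=0$ for some $v\in U(E/I)$, then $\Phi\approx\Psi$.
\end{proposition}

\begin{proof}
Let $z$ lift $v$. By \ref{K1}, for some $\cG$ the operator $z\oplus1$ is joined to a unitary intertwiner $T\colon I_\Phi\oplus\cG\to I_\Psi\oplus\cG$. Hence $z\oplus1\equiv Te^{ih_1}\cdots e^{ih_r}$ for self-adjoint almost intertwiners $h_k$ on $I_\Phi\oplus\cG$. Let $(e_n)$ be a quasicentral, asymptotically invariant approximate unit of $\mathcal K(I_\Phi\oplus\cG)$. The unitaries
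\[W_n=T\prod_{k=1}^r\exp\big(i(1-e_n)h_k(1-e_n)\big)\]
are congruent to $z\oplus1$ and asymptotically intertwine.

Apply Lemma~\ref{lem:shift} to $z\colon I_\Phi\to I_\Psi$. The unitaries $v_n=U_n'W_nU_n^*\colon I_\Phi\to I_\Psi$ asymptotically intertwine, and $v_n\equiv z$. So the pairs $(v_n,v)$ are unitaries in $E$. They intertwine $\Phi$ and $\Psi$ exactly in $E/I$ and asymptotically in $\mathcal M(I)$.
\end{proof}

\section{Classification up to cocycle conjugacy}\label{sec7}

In this section we prove the main theorems. Let $A,B\in\fM$ carry actions $\alpha,\beta$, with $\beta$ being $\Gamma$-free. For morphisms $\Phi,\Psi\colon A\to\Bc$, Proposition~\ref{prop:Q}(3) gives $v\in U(Q_B)$ with $\Ad(v)q\Phi=q\Psi$. We put
\[\Delta(\Phi,\Psi)=[\Phi,\Psi,v]\in KK^G(A,J_B).\]
By Proposition~\ref{prop:Q}(4), this does not depend on $v$. By \eqref{eq:diff}, $\Delta$ is additive and $j\Delta(\Phi,\Psi)=[\Phi]-[\Psi]$.

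\begin{theorem}\label{thm:approx}
\begin{enumerate}
\item $\Delta(\Phi,\Psi)=0$ if and only if $\Phi\sim\Psi$.
\item Every $\kappa\in KK^G(A,\Bc)$ with $q\kappa=[\theta]$ and $\kappa_*[1]=[1]$ is the class of a morphism.
\item Let $\Psi\colon A\to\Bc$ be a morphism, and let $x\in KK^G(A,J_B)$ satisfy $(jx)_*[1]=0$ in $K_0(\Bc)$. Then $x=\Delta(\Phi,\Psi)$ for some morphism $\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Any finitely many classes, and identities between them, are realized in a sufficiently large subalgebra $E$ as in Theorem~\ref{thm:absorb}. We enlarge $E$ when necessary.

(1) If $\Phi\sim\Psi$, the class is represented by a unitary intertwiner. The converse is Proposition~\ref{prop:unique}.

(2) Compare the six-term sequences \ref{K2} of $J_B\to\cP\to A$ and $J_B\to\Bc\to Q_B$. We have $\partial[\id_A]=\partial[\theta]=\partial(q\kappa)=0$. So there is $\lambda_0\in KK^G(A,\cP)$ with $p\lambda_0=1$. Since $q(\kappa-i\lambda_0)=0$, adding a class from $KK^G(A,J_B)$ gives $\lambda$ with $p\lambda=1$ and $i\lambda=\kappa$.

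The element $\lambda_*[1]-[1]\in K_0(\cP)$ comes from an element of $K_0(J_B)$ that vanishes in $K_0(\Bc)$. By Proposition~\ref{prop:Q}(2), the latter equals $\ind z$ for some $z\in\Bc$ with $q(z)$ unitary. Now apply Proposition~\ref{prop:exist}.

(3) Choose $v_0$ with $\Ad(v_0)q\Psi=\theta$, and put $c=[\Psi p,i,v_0]$. Since $q[\Psi]=[\theta]$, there is $\lambda_0$ as in (2). Put $\lambda=\lambda_0+j(c\lambda_0+x)$. Then $p\lambda=1$, and $c\lambda=-x$ by \eqref{eq:cj}. By \eqref{eq:diff}, $i\lambda=[\Psi]+jx$, which preserves the class of the unit. As in (2), we get $\Phi$ and $v$ with $[\Phi p,i,v]\lambda=0$. Finally,
\[\Delta(\Phi,\Psi)=\Delta(\Phi,\Psi)p\lambda=([\Phi p,i,v]-c)\lambda=x.\qedhere\]
\end{proof}

Two morphisms with the same $KK^G$-class need not be unitarily equivalent. Nevertheless, the obstruction to descending from $\Bc$ to $B$ vanishes.

\begin{proposition}\label{prop:descend}
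Suppose that $A$ satisfies the UCT. Let $\Psi\colon A\to\Bc$ be a morphism with $[\Psi]=\iota\kappa$ for some $\kappa\in KK^G(A,B)$. Then $\Psi\sim\iota\Phi$ for a morphism $\Phi\colon A\to B$.
\end{proposition}

\begin{proof}
In $B^c_{\omega_2}$ we have $[\pi_1\Psi]=[\pi_2\Psi]$. By \ref{K2}, $\Delta(\pi_1\Psi,\pi_2\Psi)=\partial y$ for a class $y$ in $KK_1^G$ of the tracial quotient. The maps $\pi_{12},\pi_{23},\pi_{13}$ preserve the trace, so they send $y$ to the same class, by Proposition~\ref{prop:tr}. Hence, in $B^c_{\omega_3}$,
\[\Delta(\pi_1\Psi,\pi_2\Psi)=\Delta(\pi_2\Psi,\pi_3\Psi)=\Delta(\pi_1\Psi,\pi_3\Psi).\]
The third class is the sum of the first two, so all three vanish. Now apply Theorem~\ref{thm:approx}(1) and Lemma~\ref{lem:reindex}(2).
\end{proof}

\begin{theorem}\label{thm:main}
Let $A,B\in\fM$ satisfy the UCT and carry $\Gamma$-free actions $\alpha,\beta$. Then $\alpha$ and $\beta$ are cocycle conjugate if and only if there is an invertible $\kappa\in KK^G(A,B)$ with $\kappa_*[1_A]=[1_B]$ and $\tau_*\circ K_0(\kappa\rtimes\Gamma)=\tau_*$.
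\end{theorem}

\begin{proof}
A cocycle conjugacy $(\phi,u)$ induces the trace-preserving isomorphism $aU_\gamma\mapsto\phi(a)u_\gamma U_\gamma$ of the crossed products by $\Gamma$. So its class has the stated properties.

Conversely, let $\kappa$ be given. Say that a morphism $\Phi\colon A\to B$ \emph{realizes} $\kappa$ if $[\iota\Phi]=\iota\kappa$. We have $\tr(q\iota\kappa)=\tau_*=\tr[\theta]$, so $q\iota\kappa=[\theta]$ by Proposition~\ref{prop:tr}. By Theorem~\ref{thm:approx}(2) and Proposition~\ref{prop:descend}, $\kappa$ is realized by a morphism. By symmetry, $\kappa^{-1}$ is realized by some $\Psi_0\colon B\to A$.

We claim that for every $\Phi$ realizing $\kappa$ there is $\Psi$ realizing $\kappa^{-1}$ with $\Psi\Phi\approx\id$. The map $K_*(B\rtimes\Gamma)\to K_*((B\rtimes\Gamma)_\omega)$ is injective and factors through $K_*(\Bc\rtimes\Gamma)$. Hence $\Phi$ and $\kappa$ induce the same map on $K_*(A\rtimes\Gamma)$. By Proposition~\ref{prop:tr},
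\begin{equation}\label{eq:same}
y'[\Phi]=y'\kappa\qquad\text{for all }y'\in KK_1^G(B,Q_A).
\end{equation}
Applying the ultrapower of $\Psi_0$ to $[\iota\Phi]=\iota\kappa$ gives $[\iota\Psi_0\Phi]=[\iota\Psi_0]\kappa=[\iota]$. So $\Delta(\iota,\iota\Psi_0\Phi)=\partial y$ for some $y\in KK_1^G(A,Q_A)$. By Theorem~\ref{thm:approx}(3), there is $\Psi_1\colon B\to A_\omega^c$ with $\Delta(\Psi_1,\iota\Psi_0)=\partial(y\kappa^{-1})$. Then $[\Psi_1]=\iota\kappa^{-1}$, and by \eqref{eq:same},
\[\Delta(\Psi_1\Phi,\iota\Psi_0\Phi)=\partial(y\kappa^{-1}[\Phi])=\partial y=\Delta(\iota,\iota\Psi_0\Phi).\]
Thus $\Psi_1\Phi\sim\iota$. By Proposition~\ref{prop:descend}, $\Psi_1\sim\iota\Psi$ for a morphism $\Psi\colon B\to A$. Lemma~\ref{lem:reindex}(1) gives $\Psi\Phi\approx\id$, which proves the claim.

Applying the claim to $\Psi$ gives $\Phi'$ with $\Phi'\Psi\approx\id$. Then $\Phi'\approx\Phi'\Psi\Phi\approx\Phi$, so $\Phi\Psi\approx\id$. Theorem~\ref{thm:elliott} completes the proof.
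\end{proof}

\begin{theorem}\label{thm:rigid}
Let $A,B\in\fM$ carry $\Gamma$-free actions, and let $\Phi\colon A\to B$ be a morphism such that $[\Phi]$ is invertible. Then $\Phi$ is approximately unitarily equivalent to a cocycle conjugacy.
\end{theorem}

\begin{proof}
Let $\theta\colon B\to Q_A$ be as in Proposition~\ref{prop:Q}. Since $\theta\Phi\sim q\iota$, we have $[\theta]=q\iota[\Phi]^{-1}$. By Theorem~\ref{thm:approx}(2), there is a morphism $\Psi_0\colon B\to A_\omega^c$. By part (3), there is $\Psi_1$ with
\[\Delta(\Psi_1,\Psi_0)=\Delta(\iota,\Psi_0\Phi)[\Phi]^{-1}.\]
Then $\Delta(\Psi_1\Phi,\iota)=0$, so $\Psi_1\Phi\sim\iota$.

For morphisms $\Xi,\Xi'$ from $B$ into any of our ultrapowers, $\Delta(\Xi\Phi,\Xi'\Phi)=\Delta(\Xi,\Xi')[\Phi]$. Hence $\Xi\Phi\sim\Xi'\Phi$ implies $\Xi\sim\Xi'$. This gives $\pi_1\Psi_1\sim\pi_2\Psi_1$. By Lemma~\ref{lem:reindex}, $\Psi_1\sim\iota\Psi$ for a morphism $\Psi\colon B\to A$, and $\Psi\Phi\approx\id$. The same cancellation, applied to $\iota\Phi\Psi\Phi\sim\iota\Phi$, gives $\Phi\Psi\approx\id$. Now apply Theorem~\ref{thm:elliott}.
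\end{proof}

\section{Solvable Lie groups and model actions}\label{sec8}

In this section we make the invariant explicit and construct examples. Let $G$ be a simply connected solvable Lie group of dimension $n$. Connes' Thom isomorphism \cite{Con81} and Green's imprimitivity theorem give
\[K_n(C(G/\Gamma)\otimes A)\cong K_0((C(G/\Gamma)\otimes A)\rtimes G)\cong K_0(A\rtimes\Gamma).\]
These isomorphisms are natural for equivariant homomorphisms, and hence for $KK^G$-classes by the universal property of $KK^G$ \cite{Tho98}. Composing with the exterior product and with $\tau_*$ defines
\[\rho_\alpha\colon\bigoplus_{r=0,1}K^{n-r}(G/\Gamma)\otimes K_r(A)\to\R.\]
For $\Z^k\leq\R^k$, this amounts to $2^k$ real-valued homomorphisms, half of them on $K_0(A)$ and half on $K_1(A)$.

\begin{theorem}\label{thm:solvable}
Let $G$ be a simply connected solvable Lie group. Let $A,B\in\fM$ satisfy the UCT and carry $\Gamma$-free actions $\alpha,\beta$. Then $\alpha$ and $\beta$ are cocycle conjugate if and only if some graded isomorphism $K_*(A)\to K_*(B)$ takes $[1_A]$ to $[1_B]$ and $\rho_\alpha$ to $\rho_\beta$. In particular, any two $\Gamma$-free actions on $\cZ$, or on a given UHF algebra, are cocycle conjugate.
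\end{theorem}

\begin{proof}
The forgetful map $KK^G(A,B)\to KK(A,B)$ is bijective for all separable $G$-algebras \cite[5.8 and 5.9]{Kas88}. With the UCT, this shows that every graded isomorphism of $K$-theory comes from a $KK^G$-equivalence $\kappa$. By the K\"unneth formula, the exterior product has torsion cokernel. So $\kappa$ preserves $\tau_*$ on $K_0(A\rtimes\Gamma)$ if and only if it preserves $\rho$. Now apply Theorem~\ref{thm:main}.

By naturality for $\C\to A$, the values of $\rho_\alpha$ on $[1_A]$ do not depend on $\alpha$. They determine $\rho_\alpha$ when $[1_A]$ spans $K_*(A)\otimes\mathbb Q$, which gives the last claim.
\end{proof}

We return to general $G$.

\begin{corollary}\label{cor:ssa}
Suppose that $G$ has no nontrivial compact subgroup, and let $D$ be a finite strongly self-absorbing C*-algebra. If $\alpha$ is a $\Gamma$-free action on a $D$-stable algebra $A\in\fM$, then $\alpha$ is cocycle conjugate to $\alpha\otimes\beta$ for every action $\beta$ on $D$. Any two $\Gamma$-free actions on $D$ are cocycle conjugate.
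\end{corollary}

\begin{proof}
We have $D\in\fM$ \cite{TW07,Win11}, and $\alpha\otimes\beta$ is $\Gamma$-free. The first factor embedding $D\to D\otimes D$ is asymptotically unitarily equivalent to an isomorphism \cite{DW09}. So the equivariant embedding $A\to A\otimes D$ is a $KK$-equivalence, and hence a $KK^G$-equivalence by \ref{K3}. Theorem~\ref{thm:rigid} gives the first claim. The second follows, since both actions are cocycle conjugate to their tensor product.
\end{proof}

We finish by showing that $\Gamma$-free actions exist. Both examples use the following remark. A nontrivial automorphism of a simple unital monotracial algebra moves a central sequence of the infinite tensor power in trace norm. Its infinite tensor power is therefore outer on the weak closure.

\begin{example}\label{ex:general}
Every pair $(G,\Gamma)$ has a $\Gamma$-free action on some algebra in $\fM$ satisfying the UCT. We construct simple unital monotracial AF algebras $D_n$, starting with $D_0=\C$, on which $\Gamma$ acts through a unitary representation. Put $C_n=\Ind D_n$, with the faithful invariant trace $\tau_n(f)=\int\tau\circ f\,dm$.

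The algebra $C_n\rtimes\Gamma$ is Morita equivalent to $(C(G/\Gamma)\rtimes\Gamma)\otimes D_n$, so it is nuclear and satisfies the UCT \cite{Tu99}. By \cite[Theorem~A]{Sch20}, such an algebra with a faithful trace has a trace-preserving embedding into a simple unital monotracial AF algebra $D_{n+1}$. This gives a $\Gamma$-equivariant embedding $i_n\colon C_n\to D_{n+1}$, and then a $G$-equivariant embedding $\Ind(i_n)\circ\eta\colon C_n\to C_{n+1}$.

A nonzero element of $C_n$ becomes a nowhere vanishing function, so it is full in $C_{n+1}$. Every tracial state on $C_{n+1}$ restricts to $\tau_n$. Hence $C=\varinjlim C_n$ is simple, nuclear and monotracial, and it satisfies the UCT. It contains $C(G/\Gamma)$ equivariantly. For $\gamma\neq1$, the unitary implementing $\gamma$ in $D_1$ has trace zero and so is not central. Thus $\Gamma$ acts faithfully on $C$. The diagonal action on $C^{\otimes\infty}\otimes\cZ$ is therefore $\Gamma$-free, with Rokhlin dimension zero relative to $\Gamma$.
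\end{example}

\begin{example}\label{ex:Z}
The group $\R^k$ has a $\Z^k$-free action on $\cZ$, and hence on every algebra in $\fM$. We use the non-equivariant classification and range theorems \cite{CGSTW23,Ell96}. Let $D\in\fM$ satisfy the UCT, with $K_0(D)=\Z[t,t^{-1}]$, $[1]=1$, $K_1(D)=0$ and $\tau_*(f)=f(1)$. There is a trace-preserving automorphism $\vartheta$ of $D\otimes\mathcal K$ inducing multiplication by $t$. After tensoring with the Bernoulli shift on $\cZ^{\otimes\Z}$, we may assume that its nonzero powers are outer on the weak closure.

The corner $C=1_D((D\otimes\mathcal K)\rtimes_\vartheta\Z)1_D$ is then simple, nuclear and monotracial, and it satisfies the UCT. The Pimsner--Voiculescu sequence gives $K_0(C)=\Z[1]$ and $K_1(C)=0$. So $C^{\otimes\infty}\otimes\cZ\cong\cZ$. Let $\sigma$ be the circle action on this algebra given by the dual action on each copy of $C$.

Choose $h_0\in D_+$ with spectrum $[0,1]$, and put $h_1=1-h_0$. The Cuntz classes of the elements $(h_l-s)_+$ are determined by $d_\tau$. So $\vartheta(h_l)$ and $h_l$ are approximately unitarily equivalent \cite{CE08}, say by unitaries $w_{l,n}$ in the unitization of $D\otimes\mathcal K$. Let $U$ be the unitary implementing $\vartheta$. The maps
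\[f\mapsto h_l^{1/2}f(w_{l,n}U)h_l^{1/2}\]
from $C(\mathbb T)$ to $C$ are equivariant, asymptotically of order zero, and send $1$ to $h_l$. Placing the $n$-th map in the $n$-th tensor factor shows that $\sigma$ has Rokhlin dimension at most one.

The flow $s\mapsto\sigma_{e^{2\pi is}}\otimes\sigma_{e^{is}}$ on $\cZ\otimes\cZ$ is therefore $\Z$-free. The exterior tensor product of $k$ copies of it is a $\Z^k$-free action of $\R^k$ on $\cZ$. By Theorem~\ref{thm:solvable}, it is the only one up to cocycle conjugacy. For non-abelian solvable groups, we have proved uniqueness on $\cZ$ but not existence.
\end{example}

\end{document}
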